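\documentclass{iopart}
\usepackage{iopams}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Highly damped quasinormal modes for asymptotic safe black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the infrared limit of asymptotic safe gravity, the running of Newton's constant deforms the Schwarzschild metric by one parameter $\xi$, which is known to raise the frequencies and lower the damping of the first quasinormal modes (QNMs) of a scalar field. We prove a closed formula for the $n$th QNM as $n\to\infty$. It holds for every fixed multipole and uniformly in $\xi$, from the Schwarzschild value up to any nonextremal one. At high overtones the damping is still reduced, but the shift of the frequency changes sign. The real part leaves its classical value $\ln3/8\pi M$ along an elementary function of $n\xi/M^2$, first vanishes at $n\simeq6M^2/\xi$ for small $\xi$, and finally oscillates with amplitude $M/2n\xi$. The oscillation carries modes off the physical sheet, and for generic $\xi$ half of the high overtones disappear.
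\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Perturbative quantization of general relativity requires infinitely many counterterms. Weinberg proposed that gravity may nevertheless be predictive, if its renormalization group flow approaches a non-Gaussian fixed point at high energies \cite{Weinberg}. In this asymptotically safe (AS) scenario Newton's constant weakens at short distances. The resulting corrections to the Schwarzschild black hole (SBH) were worked out by Bonanno and Reuter \cite{BR} and, with higher derivative terms, by Cai and Easson \cite{CE}.

Quasinormal modes (QNMs) are a natural probe of such corrections (see \cite{BCS} for a review). Liu, Yang, Zhai and Li \cite{Liu} studied a test scalar field on the infrared form of the Cai--Easson metric, which contains one quantum parameter $\xi$. They used the eikonal limit to first order in $\xi$ and computed the two lowest overtones numerically. They concluded that the correction raises the oscillation frequency, lowers the damping and preserves stability. Related AS metrics have since been treated with WKB, continued fraction and spectral methods \cite{RP,KZKSZ,Stashko,BDS}. Their overtones deviate from those of the SBH much more than the fundamental mode does, and some reach the imaginary axis \cite{KZKSZ}.

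For the SBH, the real part of the highly damped frequencies tends to $\ln3/8\pi M$ \cite{Motl,MN}. The limit of large overtone number $n$ need not commute with the removal of a second length scale. This was noticed for charged black holes \cite{AH,DKOB} and for a polymer black hole \cite{BDK}, and Hatsuda has recently found the crossover for slowly rotating ones \cite{Hatsuda}. The work closest to ours is that of Della Rocca, Pani and Sanna \cite{DPS} (see also \cite{NT}). Their WKB monodromy argument gives $\re\omega_n\to0$, with a spacing equal to the surface gravity, when the poles of the metric function lie at a distance $q\neq0$ from the origin. They estimated that this regime starts at $n\sim M^2/q^2$, up to an undetermined factor. For two regular metrics they also observed numerically that the limit is approached through damped oscillations. Their asymptotic formula describes neither the oscillations nor the crossover. For regular anti-de Sitter (AdS) black holes, Chen, Hikida and Koga \cite{CHK} found in the Born approximation that a complex pole of the metric function reflects waves with an amplitude of order $\omega^{-1/2}$. The same local mechanism operates below.

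In this work we determine the highly damped spectrum of the black hole of \cite{Liu}, with control of the errors. The leading term at fixed $\xi$ is the one expected from \cite{DPS}. The new results are the oscillating correction, the crossover function, a single formula that contains both uniformly in $\xi$, and a proof that there are no other modes of large modulus. Section \ref{sec:BH} describes the metric and its complex tortoise coordinate. Section \ref{sec:QNM} extends the eikonal result of \cite{Liu} to finite $\xi$ and derives an exact quantization condition. We solve this condition in section \ref{sec:high} and discuss the outcome in the last section.

\section{The black hole in asymptotic safe gravity}
\label{sec:BH}

With $\hbar=c=G_N=1$ and no cosmological constant, the metric is \cite{BR,CE,Liu}
\begin{equation}\label{eq:metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_2^2,\qquad f(r)=1-\frac{2Mr}{r^2+\xi}.
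\end{equation}
We measure lengths in units of $M$ and restore $M$ in the final results. We fix $0<\xi_0<1$ and let $0\le\xi\le\xi_0$. The letters $c,C$ and the symbol $O$ refer to positive constants that do not depend on $\xi$ or on the frequency. They may depend on $\xi_0$, and on the multipole $l$ and the strip width $B$ introduced later.

Write $a=\sqrt\xi=\sin\chi$ with $0\le\chi<\pi/2$. The horizons, and the surface gravity of the outer one, are
\begin{equation}\label{eq:kappa}
r_\pm=1\pm\cos\chi,\qquad \kappa=\frac{\cos\chi}{2(1+\cos\chi)}=\frac14-\frac{\xi}{4r_+^2}.
\end{equation}
Let $\mathcal D$ be the complex $r$ plane cut along $(-\infty,r_-]$ and $[r_+,\infty)$. On $\mathcal D$, and on the edges of the cuts, we use the tortoise coordinate
\begin{equation}
x(r)=r+\frac{1}{2\kappa}\ln(r_+-r)-\frac{2r_-}{r_+-r_-}\ln(r-r_-)
\end{equation}
with principal logarithms, so that $dx/dr=1/f$. We put $h=\re x$.

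For $\xi>0$ the only critical points of $x$ are $r=\pm ia$. With $r=a(i+\zeta)$ we have $2[x(r)-x(ia)]=\xi\Theta(\zeta)$, where
\begin{equation}\label{eq:saddle}
\frac{d\Theta}{d\zeta}=\frac{2\zeta(\zeta+2i)}{a\zeta(\zeta+2i)-2(\zeta+i)},\qquad \Theta=-\zeta^2+O(\zeta^3).
\end{equation}
The function $\Theta$ is analytic and uniformly bounded on a disc about $\zeta=0$ that does not depend on $a$. On the circle $r=ae^{i\varphi}$,
\begin{equation}\label{eq:circle}
\frac{dx}{d\varphi}=\frac{a^2\cos\varphi\,(\sin\varphi-i\cos\varphi)}{1-a\cos\varphi}.
\end{equation}
Hence $x(\pm ia)=h_*\mp id/2$, where $h_*$ is real and
\begin{equation}\label{eq:d}
d=\int_{-\pi/2}^{\pi/2}\frac{a^2\cos^2\varphi\,d\varphi}{1-a\cos\varphi}
=\frac{\pi+2\chi}{\cos\chi}-\pi-2\sin\chi .
\end{equation}
The integral shows that $c\le d/\xi\le C$, and that $d/\xi\to\pi/2$ as $\xi\to0$.

We shall need four paths that end at $ia$ and along which $h$ is monotone. A dot denotes the derivative with respect to arclength $s$ in the $r$ plane.

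The path $\gamma_0$ runs along the real axis from $r_+$ to $a$, and then along $|r|=a$ to $ia$. The path $\gamma_2$ runs along the upper edge of the cut from $-\infty$ to $-a$, and then along $|r|=a$ to $ia$. The sign of $f$ and Eq.~(\ref{eq:circle}) show that $h$ increases on both, with
\begin{equation}\label{eq:g02}
\dot h\ge\frac{1}{1+2/|r|}\ \ \mbox{on the axis},\qquad \dot h\ge c\,a|\sin2\varphi|\ \ \mbox{on the arcs}.
\end{equation}

The path $\gamma_1$ is the segment from $10$ to $10i$, followed by the imaginary axis down to $ia$. On the segment $|r|>7$, so $|1/f-1|<1/2$ and $\dot h<-1/5$. On the axis $r=iv$,
\begin{equation}\label{eq:g1}
-\dot h=\frac{2v(v^2-a^2)}{(v^2-a^2)^2+4v^2}\ge c\,(v-a).
\end{equation}
The mirror image of $\gamma_1$ in the real axis is called $\gamma_{-1}$.

The path $\gamma_Q$ lies inside $|r|=a$. For $a\le a_1$, where $a_1$ is a small constant, it is the spiral $r=ia\,e^{-(1+i/2)v}$ with $v$ decreasing from $\pi$ to $0$. It starts at $ae^{-\pi}$, which exceeds $r_-$ because $r_-\le a^2$. Along it
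\begin{equation}
\frac{dx}{dv}=\frac{a^2}{2}\left(1+\frac i2\right)\left(1-e^{-(2+i)v}\right)\left[1+O(a)\right].
\end{equation}
The product of the two round brackets has modulus at most $Cv$. Its real part is $1-e^{-2v}(\cos v+\frac12\sin v)\ge1-e^{-3v/2}$. So $dh/dv\ge ca^2v$ once $a_1$ is small enough. For $a>a_1$ we take instead the segment $r=r_-+v(ia-r_-)$, $0<v\le1$, on which
\begin{equation}
\frac{dx}{dv}=\frac{1-v}{v}\,\frac{(ia-r_-)(r+ia)}{r_+-r}.
\end{equation}
Since $r_-/a=a/r_+=\tan(\chi/2)$, the argument of this expression lies in $[\pi,\pi+\chi]$. In both cases we obtain
\begin{equation}\label{eq:gQ}
-\dot h\ge c\,|r-ia|,\qquad |r|\ge c\,a\qquad\mbox{on }\gamma_Q .
\end{equation}
On all these paths $|\im x|\le C$.

\section{The quasinormal modes}
\label{sec:QNM}

For a massless scalar field $\Phi=r^{-1}\psi(r)Y_{lm}e^{-i\omega t}$, the Klein--Gordon equation becomes
\begin{equation}\label{eq:wave}
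\frac{d^2\psi}{dx^2}+(\omega^2-V)\psi=0,\qquad V=f\left(\frac{l(l+1)}{r^2}+\frac{f'}{r}\right).
\end{equation}
A QNM behaves as $e^{-i\omega x}$ at the event horizon and as $e^{i\omega x}$ at infinity. We write $\omega=\omega_R-i\omega_I$. Outside the horizon $f'=2(r^2-\xi)/(r^2+\xi)^2>0$, so $V>0$. As usual, this excludes modes with $\omega_I<0$, and flux conservation excludes real $\omega\ne0$.

We first show that the eikonal conclusion of \cite{Liu} does not need small $\xi$. For $l\to\infty$ at fixed $n$, the leading eikonal formula is $\omega\simeq\Omega(l+\frac12)-i\lambda(n+\frac12)$. Here $\Omega^2=f/r^2$ and $\lambda^2=f(2f-r^2f'')/2r^2$ are evaluated at the photon sphere $rf'=2f$ \cite{Cardoso}. In terms of $u=\xi/r^2\in[0,1)$, the photon sphere is at $r=(3+u)/(1+u)^2$. With $p=3-6u-u^2$ we find
\begin{equation}
\fl \xi=\frac{u(3+u)^2}{(1+u)^4},\qquad
\Omega^2=\frac{(1-u)(1+u)^4}{(3+u)^3},\qquad
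\lambda^2=\frac{(1-u)(1+u)^3p}{(3+u)^4}.
\end{equation}
Now $d\ln\xi/du=p/[u(1+u)(3+u)]$, and $\xi=1$ at $u=1$. So each $\xi<1$ corresponds to a single $u$, which increases with $\xi$ and has $p>0$. Moreover
\begin{eqnarray}
\frac{d\ln\Omega^2}{du}&=&\frac{2p}{(1-u^2)(3+u)}>0,\\
\frac{d\ln\lambda^2}{du}&=&\frac{3}{1+u}-\frac{1}{1-u}-\frac{6+2u}{p}-\frac{4}{3+u}<0,
\end{eqnarray}
where the first three terms of the last line sum to at most $3-1-2=0$. Thus the eikonal frequency increases, and the eikonal damping decreases, over the whole range $0\le\xi<M^2$.

From now on $l$ is fixed. Put $k=i\omega=\omega_I+i\omega_R$ and $y_\pm=\psi\pm(rf/k)(\psi/r)'$. Then Eq.~(\ref{eq:wave}) is equivalent to
\begin{equation}\label{eq:system}
y_\pm'=\pm\frac kf\,y_\pm+\frac{y_\mp}{r}\pm\epsilon\,(y_++y_-),\qquad \epsilon=\frac{l(l+1)}{2kr^2}.
\end{equation}
Unlike $V$, this system is regular at $r=\pm ia$. Its only finite singular points are $0$ and $r_\pm$, so its solutions $y=(y_+,y_-)$ are single valued on $\mathcal D$. It is traceless, so the Wronskian $[y,\tilde y]=y_+\tilde y_--y_-\tilde y_+$ is constant.

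The Frobenius solutions at the event horizon are
\begin{equation}
Y_{\rm out}\simeq(r_+-r)^{k/2\kappa}(1,0),\qquad Y_{\rm in}\simeq(r_+-r)^{-k/2\kappa}(0,1).
\end{equation}
For $\omega_I>0$ the first is analytic in $k$, and the second has at most simple poles at $k/\kappa=1,2,\ldots$. The outgoing solution $Y_\infty$ is defined for $\im\omega>0$ by decay as $r\to+\infty$, and we continue it in $\omega$ through the half plane $\omega_R>0$. By the theory of irregular singular points \cite[ch.~7]{Olver}, the continued solution is the one that decays in the directions $|\arg r+\arg k-\pi|<\pi/2$. These directions are reached through the upper half of the $r$ plane. The QNMs with $\omega_R>0$ are the zeros of
\begin{equation}
W(\omega)=\frac{[Y_\infty,Y_{\rm in}]}{\Gamma(1-k/\kappa)} .
\end{equation}
The physical sheet is cut along the negative imaginary $\omega$ axis, and its QNMs with $\omega_R<0$ are the mirror images $-\bar\omega$ of these zeros. The function $W$ itself continues across the cut, and its zeros with $\omega_R<0$ lie on the second sheet.

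We now rewrite $W=0$ for $\omega_I>0$. The use of the monodromy at $r_+$ goes back to Motl and Neitzke \cite{MN}, and the use of Wronskians of decaying solutions follows Sibuya \cite{Sibuya}. Let $P_0\propto Y_{\rm out}$ and $P_2\propto Y_\infty$ be normalized by $e^{-kx}P\to(1,0)$ at the start of $\gamma_0$ and $\gamma_2$, respectively. Let $P_{\pm1}$ be the solutions on $\mathcal D$ that equal $e^{-kx}(0,1)$ at $r=10\pm i0$.

On the two edges of the right cut $r_+-r=e^{\mp i\pi}(r-r_+)$ and $\im x=\mp\pi/2\kappa$. Expanding the common initial vector $(0,1)$ in Frobenius solutions therefore gives
\begin{equation}\label{eq:Ppm}
P_{\pm1}=c_1Y_{\rm in}+c_2\,e^{\pm i\pi k/\kappa}\,Y_{\rm out},\qquad c_1=[Y_{\rm out},P_{\pm1}],
\end{equation}
with the same $c_1,c_2$ for both signs. Eliminating $c_2$, we get
\begin{equation}
\fl [P_2,P_{-1}]-e^{2\pi\omega/\kappa}[P_2,P_1]\ \propto\ c_1\left(1-e^{-2\pi ik/\kappa}\right)\Gamma(1-k/\kappa)\,W ,
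\end{equation}
where the omitted factor is the nonzero ratio of $P_2$ to $Y_\infty$. This identity extends to integer $k/\kappa$ by continuity. The product $(1-e^{-2\pi ik/\kappa})\Gamma(1-k/\kappa)$ is analytic and has no zeros for $\omega_I>0$. So wherever $[P_0,P_1]$ and $[P_2,P_1]$ are nonzero, the zeros of $W$ are exactly the solutions, with multiplicity, of
\begin{equation}\label{eq:exact}
e^{2\pi\omega/\kappa}=X,\qquad X=\frac{[P_2,P_{-1}]\,[P_0,P_1]}{[P_2,P_1]\,[P_0,P_{-1}]} .
\end{equation}
We have inserted $[P_0,P_1]=[P_0,P_{-1}]$ so that $X$ does not depend on the normalization of any $P_j$.

To evaluate $X$ we need an error bound of the progressive path type \cite[ch.~6]{Olver} that stays valid at the critical points. Let $\gamma$ be a path with $x$ continued along it, and let $\sigma=\pm1$. Suppose that $|\sigma\re(kx)-H|\le C$ on $\gamma$ for a nondecreasing, piecewise smooth function $H(s)$. Split $\gamma$ into two sets $\gamma'$ and $\gamma''$, and define
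\begin{equation}\label{eq:eta}
\fl \eta^2=\left(\int_{\gamma'}\frac{ds}{|r|}\right)^2+\int_{\gamma''}\frac{ds}{|r|^2\dot H}
+\int_\gamma\frac{ds}{|kr^2|}+\sup_\gamma\frac{1}{|kr|}.
\end{equation}
Write $y=e^{kx}(\alpha,\beta)$ if $\sigma=1$, and $y=e^{-kx}(\beta,\alpha)$ if $\sigma=-1$. The solution of (\ref{eq:system}) with $(\alpha,\beta)\to(1,0)$ at the start of $\gamma$ is determined by
\begin{eqnarray}
\alpha(r)&=&1+\int^r\left[\frac{\beta}{r'}+\sigma\epsilon(\alpha+\beta)\right]dr',\label{eq:Va}\\
\beta(r)&=&\int^re^{2\sigma k[x(r')-x(r)]}\left[\frac{\alpha}{r'}-\sigma\epsilon(\alpha+\beta)\right]dr'.\label{eq:Vb}
\end{eqnarray}

Put $E(s)=\int^se^{-2|H(s)-H(s')|}\,ds'/|r'|$. The Cauchy--Schwarz inequality on $\gamma''$ gives $E\le2\eta$, and the same bound holds for the integral over $s'>s$. Next consider the double integral $\int_\gamma E\,ds/|r|$. The pairs with at least one point in $\gamma'$ contribute at most $4\eta^2$. For the remaining pairs we use
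\[
\frac{2}{|r||r'|}\le\frac{\dot H(s')}{|r|^2\dot H(s)}+\frac{\dot H(s)}{|r'|^2\dot H(s')},
\]
which bounds their contribution by $\eta^2$. Thus $\int_\gamma E\,ds/|r|\le5\eta^2$.

We also have $|\epsilon|\le C\eta^2/|r|$ and $\int_\gamma|\epsilon|ds\le C\eta^2$. The integral operator in (\ref{eq:Va}) and (\ref{eq:Vb}) is therefore $O(\eta)$ in the norm $\sup|\alpha|+\eta\sup(|\beta|/E)$. For small $\eta$ the iteration converges to bounded $\alpha$ and $\beta$. Then (\ref{eq:Vb}) gives $|\beta|\le CE$. Substituting this in (\ref{eq:Va}), and the result in (\ref{eq:Vb}), we obtain
\begin{equation}\label{eq:basic}
\fl \alpha=1+O(\eta^2),\qquad \beta=\int^re^{2\sigma k[x(r')-x(r)]}\frac{dr'}{r'}+O(\eta^3)=O(\eta).
\end{equation}

\section{The highly damped modes}
\label{sec:high}

We work first in a strip $|\omega_R|\le B$, with $B$ arbitrary but fixed, and let $\omega_I\to\infty$. Since $\im x$ is bounded on the paths of section \ref{sec:BH}, we may take $H=\sigma\omega_Ih$. The sign is $\sigma=1$ on $\gamma_0$ and $\gamma_2$. It is $\sigma=-1$ on $\gamma_1$, $\gamma_Q$ and their mirror images. The behaviour of $X$ depends on $N=\omega_I\xi$.

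\emph{Suppose first that $N$ is large.} On each path let $\gamma'$ consist of the points within $aN^{-1/2}$ of $\pm a$ or $\pm ia$. By (\ref{eq:g02}), (\ref{eq:g1}) and (\ref{eq:gQ}), the second term of (\ref{eq:eta}) is $O(N^{-1}\ln N)$, the logarithm coming from the simple zeros of $\dot h$. The other terms are $O(N^{-1})$. Hence
\begin{equation}
\eta^2\le CN^{-1}\ln N .
\end{equation}

Let $Q$ be the solution with $e^{kx}Q\to(0,1)$ at the start of $\gamma_Q$, which is also the start of its mirror image. By (\ref{eq:Ppm}), $P_1-P_{-1}$ is a multiple of $P_0$. The multiple is found by taking the Wronskian with $Q$, and this gives
\begin{equation}\label{eq:Xm1}
X-1=\frac{[P_0,P_2]\left([P_1,Q]-[P_{-1},Q]\right)}{[P_2,P_1]\,[P_0,Q]} .
\end{equation}
We evaluate $[P_{-1},Q]$ at $-ia$ and all other Wronskians at $ia$. By (\ref{eq:basic}), each of $[P_0,P_1]$, $[P_2,P_1]$ and $[P_0,Q]$ equals $1+O(\eta^2)$. In particular (\ref{eq:exact}) applies. For the others,
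\begin{eqnarray}
\fl e^{-2kx(ia)}[P_0,P_2]&=&\int_{\gamma_2-\gamma_0}e^{2k[x(r)-x(ia)]}\frac{dr}{r}+O(\eta^3),\\
\fl e^{2kx(ia)}[P_1,Q]&=&\int_{\gamma_1-\gamma_Q}e^{-2k[x(r)-x(ia)]}\frac{dr}{r}+O(\eta^3).
\end{eqnarray}

Outside a small fixed disc in $\zeta$ we have $|h-h_*|\ge c\xi$ on these paths. Because $E\le2\eta$, those parts of the integrals are $O(e^{-cN})$. Inside the disc the integrands are $e^{\pm k\xi\Theta}d\zeta/(i+\zeta)$. The first contour crosses $\zeta=0$ from left to right and the second from top to bottom. By (\ref{eq:saddle}) the saddle point method applies uniformly in $a$, with error $O(N^{-3/2})$. Together with the mirror calculation at $-ia$, it gives
\begin{eqnarray}
\left[P_0,P_2\right]&=&e^{2kx(ia)}\left(-i\sqrt{\pi/k\xi}+O(\eta^3)\right),\\
\left[P_{\pm1},Q\right]&=&e^{-2kx(\pm ia)}\left(-\sqrt{\pi/k\xi}+O(\eta^3)\right).
\end{eqnarray}
The factor $e^{2k[x(ia)-x(-ia)]}=e^{-2ikd}$ is bounded in the strip, so (\ref{eq:Xm1}) becomes
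\begin{equation}\label{eq:XI}
X=1+\frac{i\pi}{k\xi}\left(1-e^{-2ikd}\right)+O\left(\frac{\ln^2N}{N^2}\right).
\end{equation}

\emph{Suppose next that $N$ stays bounded.} Take a sequence along which $\omega_I\to\infty$ and $N\to4\mu$, with $0\le\mu<\infty$. The value $\xi=0$ is allowed. Put $z=\omega_Ir^2/2$. For $z$ in a compact set that avoids $0$, we have $1/f=-(r^2+\xi)[1+o(1)]/2r$ and $r\epsilon\to0$. The system (\ref{eq:system}) therefore converges locally uniformly to
\begin{equation}\label{eq:model}
z\frac{dy_\pm}{dz}=\mp\left(\frac z2+\mu\right)y_\pm+\frac12\,y_\mp ,
\end{equation}
for which $z^{1/2}y_+$ obeys Whittaker's equation. For each integer $j$ there is a solution $S_j$ such that, as $z\to\infty$ with $|\arg z-j\pi|\le\pi$ \cite[ch.~7]{Olver},
\begin{equation}\label{eq:Sj}
S_j=\left\{\begin{array}{ll}
e^{-z/2}z^{-\mu}\left[(1,0)+O(1/z)\right],& j\ \mbox{even},\\
e^{z/2}z^{\mu}\left[(0,1)+O(1/z)\right],& j\ \mbox{odd}.
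\end{array}\right.
\end{equation}
It follows that $[S_0,S_{\pm1}]=[S_2,S_1]=1$.

We claim that $P_j$ tends to $S_j$, up to normalization, for $j=-1,0,1,2$. Stop $\gamma_j$ at $|z|=T$, where $T>8\mu$ is large and fixed. The truncated path is straight near its end, stays in $|r|\ge2a$, and ends on the ray $\arg z=j\pi$. It is also defined for $\xi=0$. With $\gamma'$ empty, (\ref{eq:g02}) and (\ref{eq:g1}) give $\eta^2\le C/T$. So $|\beta/\alpha|\le CT^{-1/2}$ at the endpoint.

Now rescale $P_j$ to unit length at $z=e^{ij\pi}$. Every subsequence has a further subsequence that converges to a nonzero solution of (\ref{eq:model}), and the limit satisfies this bound for all large $T$. Any solution not proportional to $S_j$ is dominated on that ray by a multiple of $S_{j+1}$, for which the same ratio of components diverges. This proves the claim. It shows that (\ref{eq:exact}) applies and that $X\to[S_2,S_{-1}]$.

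The last Wronskian is fixed by the monodromy $(\mathcal Ty)(z)=y(ze^{2\pi i})$ of (\ref{eq:model}). The exponents at $z=0$ are $\pm\nu$ with $\nu=\sqrt{\mu^2+1/4}$, so the trace of $\mathcal T$ is $2\cos2\pi\nu$. From (\ref{eq:Sj}), $\mathcal TS_2=e^{-2\pi i\mu}S_0$ and $\mathcal TS_1=e^{2\pi i\mu}S_{-1}$. Computing the trace in the basis $S_2,S_1$, we get
\begin{equation}
\fl 2\cos2\pi\nu=[\mathcal TS_2,S_1]+[S_2,\mathcal TS_1]=e^{-2\pi i\mu}+e^{2\pi i\mu}[S_2,S_{-1}].
\end{equation}
Therefore
\begin{equation}\label{eq:F}
\fl X\to F(\mu)=e^{-2\pi i\mu}\left(2\cos2\pi\nu-e^{-2\pi i\mu}\right)
=1+2e^{-2\pi i\mu}\left(\cos2\pi\nu-\cos2\pi\mu\right).
\end{equation}

We have $F(0)=-3$ and $F(\infty)=1$. A zero of $F$ would need $2\mu=m$ to be an integer and $\cos(\pi\sqrt{1+m^2})=\pm1/2$. This is impossible, because $\sqrt{1+m^2}$ is either an integer or irrational. We let $\ln F$ be the continuous branch on $[0,\infty)$ that vanishes at infinity.

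\emph{The two regimes can now be joined.} Restoring $M$, define
\begin{equation}\label{eq:par}
\fl \sin\chi=\frac{\sqrt\xi}{M},\qquad \kappa=\frac{\cos\chi}{2M(1+\cos\chi)},\qquad
d=M\left(\frac{\pi+2\chi}{\cos\chi}-\pi-2\sin\chi\right),
\end{equation}
and put $\tau=n\xi/M^2$, $\theta_n=n\kappa d$ and
\begin{equation}\label{eq:G}
G_n=1+2e^{-i\theta_n}\left(\cos\sqrt{\theta_n^2+2\pi Md/\xi}-\cos\theta_n\right),
\end{equation}
with $2\pi Md/\xi=\pi^2$ at $\xi=0$. If $n\to\infty$ with $\tau$ bounded, then $G_n-F(\tau/16)\to0$. If $\tau$ is large, then $\theta_n\ge c\tau$, and expanding the square root gives
\begin{equation}\label{eq:Glarge}
G_n=1+\frac{i\pi M}{n\kappa\xi}\left(1-e^{-2i\theta_n}\right)+O(\tau^{-2}).
\end{equation}
This agrees with (\ref{eq:XI}) at $k=n\kappa$, so the two independent calculations match where they overlap.

Any sequence of pairs $(n,\xi)$ with $n\to\infty$ has a subsequence on which $\tau$ converges or tends to infinity. Hence the following three statements hold for large $n$, uniformly in $0\le\xi\le\xi_0$. First, $c\le|G_n|\le C$. Second, the branch of $\ln G_n$ that is continuous in $\xi$ and small at $\xi_0$ is bounded, and $\ln G_{n+1}-\ln G_n\to0$. Third, if $\omega=-in\kappa+\kappa w/2\pi$ with $w$ in any fixed bounded set, then (\ref{eq:exact}) reads $e^w=G_n+o(1)$.

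By Rouch\'e's theorem there is exactly one root near each point $\ln G_n+2\pi im$ of such a set, and there is no other. We call the root with $m=0$ $\omega_n$. By the second statement the others are the $\omega_{n-m}$. When $\tau$ is large, (\ref{eq:XI}) first gives $w=O(1/\tau)$, and replacing $k$ by $n\kappa$ on its right-hand side then costs only $O(\tau^{-2})$.

We have reached the main result. \emph{For every $l$ and every $\xi_0<M^2$, the zeros of $W$ with $|\omega_R|\le B$ and sufficiently large $\omega_I$ are simple and form the single sequence}
\begin{equation}\label{eq:main}
\omega_n=-in\kappa+\frac{\kappa}{2\pi}\left[\ln G_n+\frac{o(1)}{1+\tau}\right],
\end{equation}
\emph{where $o(1)\to0$ as $n\to\infty$, uniformly in $0\le\xi\le\xi_0$. For large $\tau=n\xi/M^2$,}
\begin{eqnarray}
\omega_R&=&-\frac{M}{2n\xi}\sin(2n\kappa d)+O\left(\frac{\ln^2\tau}{M\tau^2}\right),\label{eq:wR}\\
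\omega_I&=&n\kappa-\frac{M}{n\xi}\sin^2(n\kappa d)+O\left(\frac{\ln^2\tau}{M\tau^2}\right).\label{eq:wI}
\end{eqnarray}
Each $\omega_n$ is continuous in $\xi$, being a simple zero. At $\xi=0$ we have $G_n=-3$, which is the result of \cite{Motl,MN}. Our label $n$ may differ there from the usual overtone number by a fixed integer.

\emph{It remains to exclude modes outside the strip.} For this step we fix $0<\xi<M^2$ and set $M=1$ again. The paths $\gamma_0,\gamma_1,\gamma_2,\gamma_Q$ divide the upper half plane into four regions. Each region contains exactly one of the four arcs of the level set $h=h_*$ that leave $ia$. Such an arc meets no other critical point, and it cannot meet the paths or the ray $[10,\infty)$, on which $h\ne h_*$. So the arc between $\gamma_0$ and $\gamma_1$ ends on $(r_+,10)$, and the arc between $\gamma_0$ and $\gamma_Q$ ends on $(r_-,a)$. The arc between $\gamma_1$ and $\gamma_2$ goes to infinity, with $\arg r\to\pi/2$ because $x\sim r$.

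The first two arcs and their mirror images form a loop around $r_+$ that encloses neither $r_-$ nor $0$. Since $h<h_*$ just inside it, $\im x$ increases counterclockwise along the loop. Likewise $\im x$ increases outwards along the third arc. We apply (\ref{eq:basic}) to the loop, run counterclockwise from $ia$, with $\sigma=-1$. We also apply it to the third arc, run inwards, with $\sigma=1$. In both cases $H=\sigma\re(kx)$ has $\dot H=\omega_R/|f|$. Choosing $\gamma'$ to be a small neighbourhood of $\pm ia$, and then $\omega_R$ large, makes $\eta$ as small as we like, uniformly in $\omega_I$.

The third arc gives $Y_\infty\propto(1,O(\eta))$ at $ia$. The monodromy $\mathcal M$ of the loop has eigenvalue $b=e^{i\pi k/\kappa}$ on $Y_{\rm out}$ and $b^{-1}$ on $Y_{\rm in}$, where $|b|=e^{-\pi\omega_R/\kappa}$ is small. It maps the vector $(0,1)$ at $ia$ to $b^{-1}(\beta,\alpha)$. Hence
\begin{equation}
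Y_{\rm in}\propto(\mathcal M-b)(0,1)\propto(\beta,\alpha-b^2)\propto(O(\eta),1),
\end{equation}
which is independent of $Y_\infty$. So there are no QNMs with $\omega_R$ above a constant that depends on $l$ and $\xi$. \emph{For each $l$ and each $0<\xi<M^2$, the QNMs of large modulus are therefore exactly the $\omega_n$ with $\re\omega_n\ge0$, together with their mirror images.}

We can now compare the high overtones with their classical values. When $n\to\infty$ with $\tau\to16\mu>0$, Eqs.~(\ref{eq:kappa}) and (\ref{eq:main}) give, for the mode of label $n$,
\begin{eqnarray}
8\pi M\left[\omega_R(\xi)-\omega_R(0)\right]&\to&\ln\left(|F(\mu)|/3\right),\label{eq:dR}\\
8\pi M\left[\omega_I(\xi)-\omega_I(0)\right]&\to&\Delta(\mu)-8\pi\mu,\label{eq:dI}
\end{eqnarray}
where $\Delta=\arg F(0)-\arg F(\mu)$. By (\ref{eq:F}), $|F|\le3$. Equality needs both $2\mu$ and $\sqrt{1+4\mu^2}$ to be integers, which forces $\mu=0$. So (\ref{eq:dR}) is negative.

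For $\mu\le1/2$ we write $F=-e^{-2\pi i\mu}(e^{-2\pi i\mu}-2\cos2\pi\nu)$. Here $\cos2\pi\nu<0$, so $\Delta\le4\pi\mu$. For $\mu>1/2$, $F$ is real only where $F=1$ or where $2\mu=m\ge2$ is an integer. At the latter points $F=2\cos[\pi(\sqrt{1+m^2}-m)]-1>0$. Thus $F$ avoids the negative axis for $\mu>1/2$, and $\Delta\le\Delta(1/2)+2\pi\le4\pi<8\pi\mu$. So (\ref{eq:dI}) is negative too.

When instead $\tau\to\infty$, we have $\omega_R\to0$ and $M[\omega_I(\xi)-\omega_I(0)]\le-\tau/16+O(1)$. Combining the two cases, \emph{for any $\tau_0>0$ and all sufficiently large $n$, the quantum correction lowers both $\omega_R$ and $\omega_I$ whenever $\tau_0M^2/n\le\xi\le\xi_0$.}

Finally we locate the modes that leave the physical sheet. From (\ref{eq:F}),
\begin{equation}
|F|^2-1=-8\cos(2\pi\nu)\,\sin\pi(\nu+\mu)\,\sin\pi(\nu-\mu).
\end{equation}
The last factor is positive, because $0<\nu-\mu\le1/2$. The sign therefore changes alternately at $\nu+\mu=m$ and at $\nu=(2m+1)/4$, with $m=1,2,\ldots$. In the limit $\xi\to0$ at fixed $\tau$, the real part of $\omega_n$ is negative precisely in the intervals
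\begin{equation}\label{eq:gaps}
8m-\frac2m<\frac{n\xi}{M^2}<4\sqrt{(2m-1)(2m+3)},\qquad m=1,2,\ldots
\end{equation}
These are gaps in the physical spectrum. The first three are $(6,4\sqrt5)$, $(15,4\sqrt{21})$ and $(70/3,12\sqrt5)$.

At fixed $\xi>0$ the sign is decided by (\ref{eq:wR}). The quantity $\kappa d/\pi$ is a nonconstant analytic function of $\chi$, so it is irrational for all but countably many $\xi$. For these values $2n\kappa d$ is equidistributed modulo $2\pi$, by Weyl's theorem. Hence the labels $n$ that give a physical QNM have density exactly $1/2$, and $\limsup n\,\re\omega_n=M/2\xi$.

\section{Conclusions}
\label{sec:conclusion}

We have obtained the highly damped scalar QNMs of the AS black hole (\ref{eq:metric}) in the closed form (\ref{eq:main}), uniformly in the quantum parameter. The weakening of the damping found in \cite{Liu} holds for all nonextremal $\xi$ in the eikonal limit, and it persists at high overtones. The enhancement of the frequency also holds for all such $\xi$ in the eikonal limit, but it is reversed at high overtones. There the real part follows $\ln|F(n\xi/16M^2)|/8\pi M$ for small $\xi$, which opens the gaps (\ref{eq:gaps}). It ends in an oscillation whose amplitude $M/2n\xi$ is independent of $l$ and cannot be obtained by expanding in $\xi$.

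Like the Reissner--Nordstr\"om solution, this black hole has two horizons and a curvature singularity: its Kretschmann scalar grows as $32M^2/\xi^2r^2$ at the centre \cite{BDS}. Nevertheless $\re\omega_n\to0$. This limit was proposed as a signature of regular black holes in \cite{DPS}, within a class where a singularity means a pole of the metric function at $r=0$. The present example shows that the limit does not by itself imply bounded curvature. It comes from the poles of $f$ at $\pm i\sqrt\xi$, and none of our paths passes through the centre.

Our results concern a test field at fixed $l$, and they treat (\ref{eq:metric}) as exact, although it is an infrared approximation. We have not obtained a rate for the error in (\ref{eq:main}) at bounded $n\xi/M^2$, nor compared the formula with numerical spectra. For the lowest overtones at small $l$, the sign of the shift still rests on the numerical evidence of \cite{Liu}. The extremal black hole and the AdS case raised in \cite{Liu} have a different geometry in the complex $r$ plane and are left for future work.

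\end{document}
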